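# Isolated singularities for quasilinear elliptic equations with absorption and measurable coefficients: Classification and uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the isolated singularities of the non-negative solutions of
$$\operatorname{div}\mathbf A(x,u,\nabla u)=H(x,u,\nabla u)\quad\text{in }B_1\setminus\{0\}\subset\mathbb R^N .$$
Here $\mathbf A$ has weighted $p$-growth, $H$ is comparable to an absorption term $\mathcal B(|x|)h(u)$ with $h$ growing faster than $u^{p-1}$, and the dependence on $x$ is only measurable. This addresses Véron's problem of extending Serrin's theory to the range in which strong singularities appear. Every solution has a flux $\lambda\in[0,\infty]$ at the origin, and its singularity is removable, weak or strong according as $\lambda$ is zero, positive and finite, or infinite. Our main result is that, for monotone operators which are homogeneous in the gradient, the flux determines the singularity. In particular, the quotient of any two strongly singular solutions tends to one, and a solution is determined by its flux and its boundary values. Thus the theorem of Friedman and Véron needs no symmetry, scale invariance or continuity of the coefficients. It fails if homogeneity is dropped. For regularly varying data we also find the exact strong singularity at the critical exponent, without the additional hypotheses of Chang and Cîrstea.

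## 1. Introduction and main results

Let $N\ge2$ and $1<p<\infty$. We write $B_r$ for the ball of radius $r$ centred at $0$, and set $B_r^*=B_r\setminus\{0\}$ and $B^*=B_1^*$. We study the non-negative solutions of
$$\operatorname{div}\mathbf A(x,u,\nabla u)=H(x,u,\nabla u)\quad\text{in }B^*.\tag{1.1}$$
General accounts of this subject are given in [24, 25]. The model equation is $\Delta_pu=u^q$ with $p<N$ and $q>p-1$. Its positive solutions are governed by the exponent $q_*=N(p-1)/(N-p)$.

(a) If $q<q_*$, then a solution is regular at $0$, or is asymptotic to a multiple of the fundamental solution (weak singularity), or is asymptotic to one explicit multiple of $|x|^{-p/(q-p+1)}$ (strong singularity). Its behaviour at $0$ and its values on $\partial B_1$ determine it. This is due to Véron [23] for $p=2$ and to Friedman and Véron [8] in general.

(b) If $q\ge q_*$, then every singularity is removable (Brezis–Véron [4], Vázquez–Véron [22]).

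Serrin [18, 19] treated (1.1) with measurable coefficients when $H$ grows no faster than $|u|^{p-1}+|\nabla u|^{p-1}$. In that range there are no strong singularities. Véron [24] posed the challenge of treating right-hand sides of faster growth, and later work has followed two lines.

The first line obtains complete classifications for radially symmetric operators. Cîrstea and Du [6] considered $\Delta_pu=b(x)h(u)$ with regularly varying $b$ and $h$, and a weighted Laplacian was considered in [3]. Chang and Cîrstea [5], whose paper is our starting point, classified the singularities of
$$\operatorname{div}\big(\mathcal A(|x|)|\nabla u|^{p-2}\nabla u\big)=b(x)h(u)\tag{1.2}$$
for regularly varying $\mathcal A$, $b$ and $h$. At the critical exponent, their description of the strong singularity and their uniqueness theorem require one of two additional conditions on the slowly varying factors. These works rely on gradient estimates and on comparison with radial solutions.

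The second line allows measurable coefficients and is concerned with removability. See Kondratiev and Landis [11] for linear principal parts, Skrypnik [20] and Liskevich and Skrypnik [16] for quasilinear ones, and Kon'kov and Shishkov [12, 13] for differential inequalities.

To our knowledge, the uniqueness part of (a) was not known for nonlinear operators with measurable coefficients, nor even for $\Delta_pu=b(x)u^q$ with $p\ne2$ and $b$ measurable, $1\le b\le2$. In this setting there are no radial solutions, there is no explicit profile, and gradients may be unbounded. The convexity argument of Marcus and Véron [17], which shows that comparable solutions coincide, uses the linearity of the operator. Nor is a strong comparison principle available; even for $p$-harmonic functions in dimension $N\ge3$ it is listed as open in [2]. We develop an argument that needs none of these.

Fix $L\ge1$ and $\delta>0$. Our hypotheses are as follows.

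**(A₁)** The weights $\mathcal A,\mathcal B\in C(0,1]$ are positive, with $\mathcal A(r)\le L\mathcal A(s)$ and $\mathcal B(r)\le L\mathcal B(s)$ whenever $1/2\le r/s\le2$. The functions
$$\Phi(r):=\Big(\frac{r^{p-N}}{\mathcal A(r)}\Big)^{\frac1{p-1}},\qquad \kappa(r):=\frac{r^p\mathcal B(r)}{\mathcal A(r)}\tag{1.3}$$
satisfy $\Phi(s)\le L(r/s)^\delta\Phi(r)$ and $\kappa(r)\le Lr^\delta$ for $0<r\le s\le1$.

**(A₂)** We have $h(t)=t^{p-1}g(t)$, where $g\in C[0,\infty)$ is non-decreasing and positive on $(0,\infty)$, and
$$\liminf_{t\to\infty}\frac{g(kt)}{g(t)}>1\quad\text{for every }k>1.$$

**(A₃)** $\mathbf A$ and $H$ are Carathéodory functions such that, for a.e. $x$ and all $t\ge0$, $\xi\in\mathbb R^N$,
$$\begin{gathered}\mathbf A(x,t,\xi)\cdot\xi\ge L^{-1}\mathcal A(|x|)|\xi|^p,\qquad |\mathbf A(x,t,\xi)|\le L\mathcal A(|x|)|\xi|^{p-1},\\ L^{-1}\mathcal B(|x|)h(t)\le H(x,t,\xi)\le L\mathcal B(|x|)h(t).\end{gathered}\tag{1.4}$$

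For exact asymptotics and uniqueness we add one more assumption.

**(A₄)** We have $H=b(x)h(t)$ and $\mathbf A=\mathbf A(x,\xi)$, with $\mathbf A(x,k\xi)=k^{p-1}\mathbf A(x,\xi)$ for $k>0$. Moreover, for $\xi\ne\xi'$,
$$\begin{aligned}(\mathbf A(x,\xi)-\mathbf A(x,\xi'))\cdot(\xi-\xi')&\ge L^{-1}\mathcal A(|x|)(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2,\\ |\mathbf A(x,\xi)-\mathbf A(x,\xi')|&\le L\mathcal A(|x|)(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|.\end{aligned}\tag{1.5}$$

For $\mathcal A=r^\vartheta$, $\mathcal B=r^\sigma$ and $h=t^q$, conditions (A₁) and (A₂) mean that $\vartheta-\sigma<p<N+\vartheta$ and $q>p-1$. All four assumptions hold in the setting of [5] when $h(t)/t^{p-1}$ is non-decreasing (see Appendix A).

**Definition 1.** A *solution* of (1.1) is a non-negative function $u\in C(B^*)\cap W^{1,p}_{\rm loc}(B^*)$ that satisfies (1.1) in $\mathcal D'(B^*)$.

By Harnack's inequality, a solution is positive or identically zero.

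**The flux.** Let $J$ be a vector field such that $J$ and $\operatorname{div}J$ are locally integrable in $B^*$. Its inward flux is
$$\mathcal F[J](r):=-\int_{|x|=r}J\cdot\frac{x}{|x|}\,dS .$$
Radial test functions show that $\mathcal F[J]$ has a locally absolutely continuous representative, and that
$$\mathcal F[J](r)-\mathcal F[J](s)=\int_{r<|x|<s}\operatorname{div}J\,dx\qquad(0<r<s<1).\tag{1.6}$$
For a solution $u$ we put $m:=\mathcal F[\mathbf A(x,u,\nabla u)]$. This function is non-increasing, so we can define the *flux of $u$ at the origin* by
$$\lambda(u):=\lim_{r\to0^+}m(r)\in(-\infty,\infty].$$

**Fundamental solution.** Under (A₄), we fix a positive solution $G$ of $\operatorname{div}\mathbf A(x,\nabla G)=0$ in $B^*$ with flux $1$ and with $G=0$ on $\partial B_1$. It is constructed in Section 6, and it is comparable to $\Phi(|x|)$ near $0$.

As in [5], the existence of singularities is decided by the condition
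$$\mathcal B(|x|)\,h(\Phi(|x|))\in L^1(B_{1/2}).\tag{1.7}$$

**Remark 1.1.** By (A₂), there are $c,\nu>0$ such that
$$g(kt)\ge ck^\nu g(t)\quad\text{for all }k,t\ge1.\tag{1.8}$$
Since $r^N\mathcal B\,\Phi^{p-1}=\kappa$, we have
$$\Psi(r,\Lambda):=\int_0^r\kappa(s)g(\Lambda\Phi(s))\frac{ds}{s}=\frac{\Lambda^{1-p}}{|\partial B_1|}\int_{B_r}\mathcal B\,h(\Lambda\Phi)\,dx.\tag{1.9}$$
Whether $\Psi$ is finite does not depend on $\Lambda>0$. Indeed, given $k>1$, (A₁) provides $\ell>1$ such that $k\Phi(s)\le\Phi(s/\ell)$ and $\kappa(s)\le C_\ell\,\kappa(s/\ell)$. If (1.7) holds, then $\Psi(r,\cdot)$ is continuous, strictly increasing and unbounded. Hence, for small $r$, the equation
$$\int_{B_r}\mathcal B\,h(\Lambda\Phi)\,dx=\Lambda^{p-1}\tag{1.10}$$
has a unique positive root $\Lambda(r)$, and $\Lambda(r)\to\infty$ as $r\to0$.

**Notation.** We write $f_1\sim f_2$ if $f_1/f_2\to1$. We write $f_1\asymp f_2$ if $f_1/f_2$ lies between two positive constants depending only on $N,p,L,\delta$ and $g$.

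Our first result uses neither monotonicity nor homogeneity of $\mathbf A$.

**Theorem 1.1 (Classification and sharp removability).** *Assume (A₁)–(A₃). Let $u$ be a positive solution of (1.1) and let $\lambda=\lambda(u)$.*

*(a) If (1.7) holds, then exactly one of the following occurs.*

- *(i) Removable singularity: $\lambda=0$. Then $u$ extends to a positive continuous function on $B_1$ which solves (1.1) in $\mathcal D'(B_1)$, and $\mathcal A|\nabla u|^p\in L^1(B_{1/2})$.*
- *(ii) Weak singularity: $0<\lambda<\infty$. Then $u(x)\asymp\lambda^{1/(p-1)}\Phi(|x|)$ near $0$, and*
$$-\operatorname{div}\mathbf A(x,u,\nabla u)+H(x,u,\nabla u)=\lambda\delta_0\quad\text{in }\mathcal D'(B_1).\tag{1.11}$$
- *(iii) Strong singularity: $\lambda=\infty$. Then $u(x)\asymp\Lambda(|x|)\Phi(|x|)$ near $0$, where $\Lambda$ is given by (1.10).*

*(b) If (1.7) fails, then (i) always occurs.*

The next theorem is the main result. Part (b) is its core.

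**Theorem 1.2 (The flux determines the singularity).** *Assume (A₁)–(A₄), and let $u$, $v$ be positive solutions of (1.1).*

*(a) If $0<\lambda(u)<\infty$, then $u(x)\sim\lambda(u)^{1/(p-1)}G(x)$ as $x\to0$.*

*(b) If $\lambda(u)=\lambda(v)=\infty$, then $u(x)\sim v(x)$ as $x\to0$.*

*(c) Suppose that $\mathcal A$ and $\mathcal B$ vary regularly at $0$ with indices $\vartheta$ and $\sigma$, and that $h$ varies regularly at $\infty$ with the critical index*
$$q=q_*:=\frac{(N+\sigma)(p-1)}{N+\vartheta-p}.$$
*If $\lambda(u)=\infty$, then $u(x)\sim\Lambda_*(|x|)G(x)$ as $x\to0$, where $\Lambda_*(r)$ is the positive root of*
$$\frac{q-p+1}{p-1}\int_{B_r}b\,h(\Lambda_*G)\,dx=\Lambda_*^{p-1}.\tag{1.12}$$

The root in (1.12) exists and is unique for small $r$, by the reasoning of Remark 1.1.

**Theorem 1.3 (Existence and uniqueness).** *Assume (A₁)–(A₄).*

*(i) Let $\varphi\ge0$ be Lipschitz on $\partial B_1$ and let $\lambda\in[0,\infty]$. There is a solution $u\in C(\overline{B_1}\setminus\{0\})$ of (1.1) with $u=\varphi$ on $\partial B_1$ and $\lambda(u)=\lambda$ if and only if $\lambda=0$ or (1.7) holds.*

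*(ii) This solution is unique. More generally, if $u,v\in C(\overline{B_1}\setminus\{0\})$ are solutions with $u\le v$ on $\partial B_1$ and $\lambda(u)\le\lambda(v)$, then $u\le v$ in $B^*$.*

**Remark 1.2.** For (1.2), Theorems 1.2(c) and 1.3 remove both of the additional conditions imposed in [5] at the critical exponent. For general operators, Theorem 1.1(b) is closest to [16, 20].

The proof of Theorem 1.2(a) also applies when $H=0$. That case is classical for $\Delta_p$ [10], and recent work on the uniqueness of fundamental solutions can be found in [2, 26]. We do not need the uniqueness of $G$.

**Remark 1.3.** We do not treat the borderline case $p=N+\vartheta$, Serrin's lower-order terms, or absorption that grows with $|\nabla u|$. Homogeneity cannot be omitted from (A₄); see Example 2.3.

To prove Theorem 1.2(b), we construct a vector field with non-negative divergence that lives where $u/v$ exceeds a given level. It is related to the identities of Picone and of Díaz and Saá [7], and it depends on a large parameter $n$. Its flux is at most a constant multiple of the flux of $u$. On the other hand, unless the field vanishes, its flux must grow like a power of the flux of $u$, and this power tends to infinity with $n$. The unboundedness of the gradients is handled by a weighted Caccioppoli inequality whose constant is independent of $n$.

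*Structure of the paper.* Section 2 contains applications and a counterexample. Theorems 1.1 and 1.2 are proved in Sections 3 and 4. The local estimates used there are established in Section 5, and Theorem 1.3 is proved in Section 6. Appendix A lists the facts on regular variation that we need.

## 2. Applications

Let $\vartheta-\sigma<p<N+\vartheta$ and $q>p-1$, and put
$$\beta=\frac{N+\vartheta-p}{p-1},\qquad\gamma=\frac{p+\sigma-\vartheta}{q-p+1}.$$

**Corollary 2.1.** *Let $\mathbf M(x)$ be a measurable, symmetric, bounded and uniformly positive definite matrix. Let $b_0$ be measurable and bounded between two positive constants. Consider*
$$\operatorname{div}\big(|x|^\vartheta(\mathbf M\nabla u\cdot\nabla u)^{\frac{p-2}2}\mathbf M\nabla u\big)=|x|^\sigma b_0(x)u^q\quad\text{in }B^*.$$

*(1) If $q\ge q_*$, every singularity is removable.*

*(2) If $q<q_*$, there is exactly one strongly singular solution $U$ vanishing on $\partial B_1$, and $U\asymp|x|^{-\gamma}$ near $0$. Every non-removable solution is asymptotic to $U$ or to a positive multiple of $G$.*

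*(3) If $q<q_*$ and $\mathbf M$, $b_0$ depend only on $x/|x|$, then $U(x)\sim|x|^{-\gamma}\omega(x/|x|)$ for a positive continuous function $\omega$ on the unit sphere.*

*Proof.* Here $\Phi=r^{-\beta}$, and (1.7) is equivalent to $q<q_*$. In that case (1.10) gives $\Lambda\Phi\asymp r^{-\gamma}$. Thus (1) and (2) follow from Theorems 1.1–1.3.

Under the hypothesis of (3), the function $R^\gamma U(Rx)$ is a strongly singular solution for each $0<R<1$. By Theorem 1.3(ii), it dominates $U$. Hence $r^\gamma U(ry)$ increases as $r\downarrow0$, for each unit vector $y$. These functions of $y$ are bounded, and equicontinuous by (3.2) below, so they converge uniformly. ∎

**Example 2.2.** Let $p<N$, $\vartheta=\sigma=0$ and $q=q_*$. Consider
$$\Delta_pu=e^{-\sqrt{\ln(1/|x|)}}\,h(u),$$
where $h$ satisfies (A₂) and equals $t^qe^{-\sqrt{\ln t}}$ for large $t$. Condition (1.7) holds, but neither of the additional conditions of [5] does.

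Put $\ell=\ln(1/r)$, $a=1+\sqrt\beta$ and $k=q-p+1$. We have $G\sim c_0r^{-\beta}$ with $|\partial B_1|(c_0\beta)^{p-1}=1$. For $y=c_0\Lambda_*$, equation (1.12) becomes
$$y^{-k}\sim\frac{k}{(p-1)\beta^{p-1}}\int_\ell^\infty\exp\big(-\sqrt t-\sqrt{\beta t+\ln y}\big)\,dt.$$
This gives $\ln y\sim a\sqrt\ell/k$. Substituting back, we find that every strongly singular solution satisfies
$$u(x)\sim r^{-\beta}\left[\frac{(p-1)a\beta^{p-1}}{2k\sqrt\ell}\exp\Big(a\sqrt\ell+\frac a{2k\sqrt\beta}\Big)\right]^{1/k}\quad\text{as }r=|x|\to0.$$

**Example 2.3 (Homogeneity is needed).** Let $p<N$, $\vartheta=\sigma=0$ and $q<q_*$, so that $\gamma q>N$. Choose $f\in C^1(0,\infty)$ with $f(0^+)=0$ and $f'(s)$ comparable to $s^{p-2}$, such that $f(s)=(s/\gamma)^q/(\gamma q-N)$ on $[\gamma,2\gamma]$. Set
$$\mathbf A(x,\xi)=|x|^{-(\gamma+1)(p-1)}f\big(|x|^{\gamma+1}|\xi|\big)\frac{\xi}{|\xi|}.$$
The matrix $D_\xi\mathbf A$ is symmetric with eigenvalues comparable to $|\xi|^{p-2}$. Hence $\mathbf A$ satisfies (1.4) and (1.5) with $\mathcal A=1$. For $u=k|x|^{-\gamma}$ we compute
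$$\operatorname{div}\mathbf A(x,\nabla u)=(\gamma q-N)f(k\gamma)|x|^{-\gamma q}.$$
So every $k\in[1,2]$ gives a strongly singular solution of $\operatorname{div}\mathbf A(x,\nabla u)=u^q$, and no two of these are asymptotically equal.

## 3. Proof of Theorem 1.1: Classification and removability of singularities

Unless stated otherwise, $C$ and $c$ denote positive constants depending only on $N,p,L,\delta$ and $g$. We put
$$r_j=2^{-j},\qquad\Gamma_j=\{r_{j+1}<|x|<r_j\},\qquad\Gamma_j^*=\{r_{j+2}<|x|<r_{j-1}\}.$$
Let $\chi_j$ be the radial function equal to $0$ in $B_{r_{j+1}}$, equal to $1$ outside $B_{r_j}$, and affine in $|x|$ on $\Gamma_j$. We write $\underline u(r)$ and $\overline u(r)$ for the minimum and maximum of $u$ on $\{|x|=r\}$.

Let $u$ be a positive solution of (1.1). The following estimates are proved in Section 5.

- An *a priori* estimate (Lemma 5.1):
$$\kappa(|x|)\,g(u(x))\le C\quad\text{for }0<|x|\le1/2.\tag{3.1}$$

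- Harnack, Hölder and energy estimates (Lemma 5.2): there is $\alpha\in(0,1)$ such that, for $j\ge3$ and $x,y\in\overline{\Gamma_j^*}$,
$$|\ln u(x)-\ln u(y)|\le C\Big(\frac{|x-y|}{r_j}\Big)^\alpha,\qquad\int_{\Gamma_j^*}|\nabla\ln u|^p\le Cr_j^{N-p}.\tag{3.2}$$

- Flux estimates (Lemma 5.3): for $j\ge3$ and $r\in[r_{j+1},r_j]$,
$$|m(r)|+\frac1{r_j}\int_{\Gamma_j}|\mathbf A(x,u,\nabla u)|\le C\Big(\frac{\underline u(r)}{\Phi(r)}\Big)^{p-1},\tag{3.3}$$
and, for $0<r<s<1$,
$$\underline u(r)\le\overline u(s)+C\,m(r)_+^{1/(p-1)}\,\Phi(r).\tag{3.4}$$

Estimates (3.2)–(3.4) also hold when $H=0$. Since $H\ge0$, testing with $(u-k)_+$ shows that $u$ satisfies the weak maximum principle on annuli.

**Step 1.** *If $\lambda\le0$, then $\lambda=0$, the energy is finite, and $u$ has a positive limit at $0$.*

In this step, constants may depend on $u$. We have $m\le0$, so $u$ is bounded near $0$ by (3.4) and (3.2). As $\Phi(r)\to\infty$, (3.3) gives $\lambda=0$. By (3.2),
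$$\int_{\Gamma_j}\mathcal A|\nabla u|^p\le C\Phi(r_j)^{1-p},$$
and the right-hand side is summable by (A₁).

The maximum principle shows that $\overline u(r)$ has a limit as $r\to0$. We apply the Harnack inequality (R2) of Section 5 to $w=\sup_{B^*_{4r}}u-u$ along the sphere $|x|=r$. This gives
$$\max_{|x|=r}w\le C\min_{|x|=r}w+C\kappa(r)^{1/(p-1)}\to0.$$
Hence $u$ has a limit at $0$.

To see that the limit is positive, let $t=\underline u(r_j)$. Let $w=(t-u)_+$ in $B^*_{r_j}$ and $w=0$ elsewhere. We test (1.1) with $\chi_iw$ and let $i\to\infty$. The term containing $\nabla\chi_i$ tends to zero by (3.3), so
$$\int\mathcal A|\nabla w|^p\le Ct\,h(t)\int_{B_{r_j}}\mathcal B\le Ct^pr_j^\delta\,\Phi(r_j)^{1-p}.$$
Since $w=0$ on $|x|=r_j$, Poincaré's inequality bounds the mean of $(w/t)^p$ over $\Gamma_j$ by $Cr_j^\delta$. With the Hölder estimate in (3.2), we obtain $w\le Cr_j^{\delta'}t$ on $\Gamma_j$ for some $\delta'>0$. Thus $\underline u(r_{j+1})\ge(1-Cr_j^{\delta'})\,\underline u(r_j)$ for large $j$, and the limit is positive.

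**Step 2.** *If $\lambda<\infty$, then (1.11) holds.*

By (3.4) and (3.2), $u/\Phi$ is bounded near $0$. By (3.3), $\int_{\Gamma_j}|\mathbf A|=O(r_j)$. Hence $\mathbf A(x,u,\nabla u)$ is integrable near $0$, and so is $H$ by (1.6). For $\psi\in C^1_c(B_1)$,
$$\int\psi\,\mathbf A\cdot\nabla\chi_j=-\psi(0)\,\frac2{r_j}\int_{r_{j+1}}^{r_j}m(r)\,dr+O(r_j)\to-\lambda\psi(0).$$
Testing (1.1) with $\psi\chi_j$ and letting $j\to\infty$ gives (1.11).

**Step 3.** *If $\lambda>0$, then (1.7) holds.*

For small $r$, put $\mu(r)=m(r)^{1/(p-1)}$. This function is positive and non-increasing, and $\mu\Phi\to\infty$ as $r\to0$. By (3.2)–(3.4), there is a constant $C_0$, independent of $u$, such that near $0$
$$C_0^{-1}\mu(|x|)\Phi(|x|)\le u(x)\le C_0\,\mu(|x|)\Phi(|x|).\tag{3.5}$$
This proves the estimate in (ii). The same argument gives $G\asymp\Phi$ near $0$.

Since $-m'(r)=\int_{|x|=r}H\,dS$ and $r^N\mathcal B\,\Phi^{p-1}=\kappa$, we deduce that for a.e. small $r$,
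$$c\,\kappa(r)g(\underline u(r))\le-\frac{r\mu'(r)}{\mu(r)}\le C\kappa(r)g(\overline u(r)).\tag{3.6}$$
For $s\le r$ with $r$ small, (1.8) and (3.5) give
$$g\big(C_0^{-1}\mu(r)\Phi(s)\big)\le C\Big(\frac{\mu(r)}{\mu(s)}\Big)^\nu g(\underline u(s)).$$
Therefore
$$\Psi\big(r,\mu(r)/C_0\big)\le C\int_0^r\Big(\frac{\mu(r)}{\mu(s)}\Big)^\nu\,\frac{-\mu'(s)}{\mu(s)}\,ds\le C.\tag{3.7}$$
By Remark 1.1, (1.7) holds. This proves part (b).

**Step 4.** *If $\lambda=\infty$, then $\mu\asymp\Lambda$ near $0$.*

Given a small $r$, choose $r'<r$ with $\mu(r')=2\mu(r)$. Integrating (3.6) over $(r',r)$ and using (3.5), we find
$$\ln2\le C\,\Psi\big(r,2C_0\mu(r)\big).\tag{3.8}$$
Now $\Psi(r,\Lambda(r))=|\partial B_1|^{-1}$. Also, by (1.8), $\Psi(r,kt)\ge ck^\nu\Psi(r,t)$ for $k,t\ge1$ and small $r$. Hence (3.7) gives $\mu\le C\Lambda$, and (3.8) gives $\Lambda\le C\mu$. Together with (3.5), this proves (iii). ∎

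## 4. Proof of Theorem 1.2: The flux determines the singularity

In this section we assume (A₁)–(A₄), and we omit the variable $x$ in $\mathbf A$. Let $u,v\in C\cap W^{1,p}_{\rm loc}$ be positive functions on an open set, with
$$\operatorname{div}\mathbf A(\nabla u)=V_1u^{p-1},\qquad\operatorname{div}\mathbf A(\nabla v)=V_2v^{p-1},\qquad V_1,V_2\in L^\infty_{\rm loc}.\tag{4.1}$$
We use the notation
$$z=\ln\frac uv,\qquad X=\nabla\ln u,\qquad Y=\nabla\ln v,\qquad S=|X|+|Y|,$$
$$Q=(\mathbf A(X)-\mathbf A(Y))\cdot(X-Y)\ge0.$$

**Lemma 4.1.** *Let $f_1,f_2\in C^1(\mathbb R)$ satisfy $f_2'(t)=e^{(p-1)t}f_1'(t)$. Then the field $J=f_1(z)\mathbf A(\nabla u)-f_2(z)\mathbf A(\nabla v)$ satisfies*
$$\operatorname{div}J=u^{p-1}\Big[f_1'(z)Q+f_1(z)V_1-e^{-(p-1)z}f_2(z)V_2\Big].$$

*Proof.* The functions $f_i(z)$ are locally bounded and belong to $W^{1,p}_{\rm loc}$, so the product rule applies. We have $\nabla z=X-Y$. By homogeneity,
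$$f_1'(z)\mathbf A(\nabla u)-f_2'(z)\mathbf A(\nabla v)=f_1'(z)\,u^{p-1}(\mathbf A(X)-\mathbf A(Y)).$$
The identity follows from this and (4.1). ∎

### 4.1. Strong singularities

For $\tau>0$ and an integer $n\ge2$, put
$$\zeta=(z-\tau)_+,\qquad\Theta=(p-1)\int_0^\zeta s^ne^{(p-1)(s-\zeta)}ds,\qquad\mathcal E=n\zeta^{n-1}Q,\qquad\mathcal P=\frac{\zeta^{n+1}}n.$$
Then $0\le\Theta\le(p-1)\mathcal P$ and $d\Theta/d\zeta=(p-1)(\zeta^n-\Theta)$. Hence $f_1=\zeta^n$ and $f_2=e^{(p-1)z}(\zeta^n-\Theta)$ are admissible in Lemma 4.1. They give
$$J=u^{p-1}\big[\zeta^n(\mathbf A(X)-\mathbf A(Y))+\Theta\,\mathbf A(Y)\big],\tag{4.2}$$
$$\operatorname{div}J=u^{p-1}\big[\mathcal E+\zeta^n(V_1-V_2)+\Theta V_2\big].\tag{4.3}$$

The next lemma is the key estimate. It says that, for large $n$, the field $J$ is small compared with the quantities that appear in its divergence.

**Lemma 4.2.** *Suppose that, on $\Gamma_0^*=\{1/4<|x|<2\}$, the operator $\mathbf A$ satisfies its conditions in (A₃) and (A₄) with $\mathcal A=1$. Let (4.1) hold there with $|V_1|,|V_2|\le L$, and let $\zeta\le Z$. For each $\varepsilon>0$ there is $n=n(\varepsilon,N,p,L,Z)$ such that*
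$$\int_{\Gamma_0}u^{1-p}|J|\le\varepsilon\int_{\Gamma_0^*}(\mathcal E+\zeta^n).$$

*Proof.* The constants in this proof do not depend on $n$. By (1.5), wherever $S>0$,
$$\zeta^nS^{p-2}|X-Y|\le\big(L\,\mathcal E\,\mathcal P\,S^{p-2}\big)^{1/2}.\tag{4.4}$$

We first prove that
$$\int_{\Gamma_0}\mathcal PS^p\le C\int_{\Gamma_0^*}(\mathcal E+\mathcal P).\tag{4.5}$$
Take $\psi\in C_c^1(\Gamma_0^*)$ with $0\le\psi\le1$ and $\psi=1$ on $\Gamma_0$. Testing the equation for $u$ with $\psi^p\mathcal Pu^{1-p}$ gives
$$(p-1)\int\psi^p\mathcal P\,\mathbf A(X)\cdot X=\int\mathbf A(X)\cdot\nabla(\psi^p\mathcal P)+\int V_1\psi^p\mathcal P.$$
The analogous identity holds for $v$. Adding the two, we obtain
$$\int\psi^p\mathcal PS^p\le C\int\big(\psi^{p-1}\mathcal PS^{p-1}+\psi^pS^{p-1}|\nabla\mathcal P|+\psi^p\mathcal P\big).$$
Since $|\nabla\mathcal P|\le2\zeta^n|X-Y|$, inequality (4.4) gives $S^{p-1}|\nabla\mathcal P|\le2(L\mathcal E\mathcal PS^p)^{1/2}$. Young's inequality now yields (4.5).

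Next, by (4.2) and (1.5),
$$u^{1-p}|J|\le L\zeta^nS^{p-2}|X-Y|+C\mathcal PS^{p-1}.$$
Fix $\theta\in(0,1)$. We estimate the first term in two regions.

- Where $S\le\theta$, it is at most $L\theta^{p-1}\zeta^n$, because $|X-Y|\le S$.
- Where $S>\theta$, it is at most $\theta\mathcal E+C\theta^{-1}\mathcal PS^{p-2}$ by (4.4). In this region $\theta^{-1}S^{p-2}\le\theta S^p+C_\theta$.

For the second term we use $S^{p-1}\le\theta S^p+C_\theta$. Altogether,
$$u^{1-p}|J|\le C\big(\theta^{p-1}\zeta^n+\theta\mathcal E+\theta\mathcal PS^p\big)+C_\theta\mathcal P.$$
We integrate over $\Gamma_0$, apply (4.5), and use $\mathcal P\le Z\zeta^n/n$. This gives
$$\int_{\Gamma_0}u^{1-p}|J|\le\Big(C\theta^{p-1}+C\theta+\frac{C_\theta Z}n\Big)\int_{\Gamma_0^*}(\mathcal E+\zeta^n).$$
It remains to choose $\theta$ small and then $n$ large. ∎

**Proof of Theorem 1.2(b).** By symmetry, it suffices to prove that $\limsup_{x\to0}u/v\le e^\tau$ for every $\tau>0$. Fix $\tau$, and let $m$ be the flux function of $u$. Constants may now depend on $u$, $v$ and $\tau$. They do not depend on $j$, $\varepsilon$ or $n$ unless this is indicated.

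**Step 1.** *Choice of the vector field.*

By Theorem 1.1, $u$ and $v$ are comparable near $0$ and tend to infinity. Using (A₂), we choose $j_0\ge3$ and $c_\tau>0$ so that (3.5) and (3.6) hold in $B^*_{r_{j_0}}$ and
$$u\le Cv,\qquad g(e^{-\tau}u)\le(1-c_\tau)g(u)\quad\text{in }B^*_{r_{j_0}}.$$
Let $K=\max_{\overline{\Gamma_{j_0}}}u$. We apply the construction (4.2) to the pair $(u,v+K)$ in $B^*_{r_{j_0}}$. Then $\zeta$ is bounded, $\zeta=0$ on $\Gamma_{j_0}$, and
$$V_1=b\,g(u),\qquad0\le V_2=\frac{b\,h(v)}{(v+K)^{p-1}}\le b\,g(v).$$
Where $\zeta>0$ we have $v<e^{-\tau}u$, and therefore $V_1-V_2\ge c_\tau b\,g(u)$. By (4.3),
$$\operatorname{div}J\ge u^{p-1}\big(\mathcal E+c_\tau\,b\,g(u)\,\zeta^n\big)\ge0.\tag{4.6}$$

Put $I_j=\mathcal F[J](r_j)$ for $j\ge j_0$. By (1.6), this sequence is non-decreasing, and $I_{j_0}=I_{j_0+1}=0$. The monotonicity of $\mathcal F[J]$ also gives
$$I_j\le\frac2{r_j}\int_{\Gamma_j}|J|\le C_n\,m(r_j)\qquad(j>j_0).\tag{4.7}$$
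For the last inequality we used $|J|\le C_n\mathcal Au^{p-1}S^{p-1}$, the bound $|\nabla\ln(v+K)|\le|\nabla\ln v|$, and the estimates (3.2) and (3.5).

**Step 2.** *A lower bound for the growth of $I_j$.*

For $j>j_0$, set
$$a_j=\kappa(r_j)\min_{\overline{\Gamma_j^*}}g(u).$$
By (3.1), these numbers are bounded by a constant $\bar a$. Hence (4.6) gives
$$\operatorname{div}J\ge c\,a_j\,u^{p-1}\big(\mathcal E+r_j^{-p}\mathcal A(r_j)\zeta^n\big)\quad\text{in }\Gamma_j^*.$$

We rescale by $x=r_jy$ and divide $\mathbf A$ by $\mathcal A(r_j)$. The potentials become $r_j^pV_i/\mathcal A(r_j)$, and they are uniformly bounded by (3.1). So, given $\varepsilon>0$, Lemma 4.2 applies with one $n$ for all $j>j_0$. Scaling back and using the Harnack inequality in (3.2), we obtain
$$\frac1{r_j}\int_{\Gamma_j}|J|\le C\varepsilon\int_{\Gamma_j^*}u^{p-1}\big(\mathcal E+r_j^{-p}\mathcal A(r_j)\zeta^n\big).$$
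By (4.7) and (1.6), it follows that
$$a_jI_j\le C_1\varepsilon\,(I_{j+2}-I_{j-1})\qquad(j>j_0).\tag{4.8}$$

Suppose that $I_{j_1}>0$ for some $j_1$. For $j>j_1$, (4.8) and the concavity of the logarithm give
$$\ln I_{j+2}-\ln I_{j-1}\ge\ln\Big(1+\frac{a_j}{C_1\varepsilon}\Big)\ge T_\varepsilon a_j,\qquad T_\varepsilon:=\frac1{\bar a}\ln\Big(1+\frac{\bar a}{C_1\varepsilon}\Big).$$
Summing over $j$, we find that
$$\ln I_{k+2}\ge\frac{T_\varepsilon}3\sum_{j=j_1+1}^ka_j+\ln I_{j_1}\qquad(k>j_1).\tag{4.9}$$

**Step 3.** *An upper bound for the growth of $m$.*

By (3.5), (A₁) and the monotonicity of $\mu$, there is a fixed integer $l$ such that
$$\max_{\overline{\Gamma_j}}u\le\min_{\overline{\Gamma^*_{j+l}}}u\quad\text{for all }j>j_0.$$
Hence (3.6) gives $\ln m(r_{j+1})-\ln m(r_j)\le C_2a_{j+l}$. As the $a_j$ are bounded,
$$\ln m(r_{k+2})\le C_2\sum_{j=j_0+1}^ka_j+O(1)\quad\text{as }k\to\infty.\tag{4.10}$$
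Since $\lambda(u)=\infty$, this shows in particular that $\sum a_j=\infty$.

**Step 4.** *Conclusion.*

Fix $\varepsilon$ so small that $T_\varepsilon>3C_2$, and take the corresponding $n$. If some $I_{j_1}$ were positive, then (4.9) and (4.10) would give $I_k/m(r_k)\to\infty$, contrary to (4.7). Therefore $I_j=0$ for all $j\ge j_0$.

By (1.6) and (4.6), $\zeta$ vanishes in $B^*_{r_{j_0}}$. That is, $u\le e^\tau(v+K)$ there. Since $v\to\infty$ at $0$, the proof is complete. ∎

### 4.2. Weak singularities

Theorem 1.2(a) is a special case of the following result, which we also need at the critical exponent.

**Proposition 4.3.** *Let $u$ be a solution with $\lambda(u)>0$ and $m(r/2)\sim m(r)$ as $r\to0$. Then $u(x)\sim\mu(|x|)G(x)$ as $x\to0$.*

*Proof.* Fix an integer $k\ge2$ and let $j\to\infty$. The symbol $o(1)$ refers to this limit, and constants are independent of $j$ and $k$. We take $v=\mu(r_j)G$, whose flux is the constant $\bar m:=m(r_j)$.

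On the annuli $\Gamma_i$ with $|i-j|\le k$, we have $m=(1+o(1))\bar m$. Hence $|z|\le C$ there for large $j$, by (3.5). For these indices $i$, put
$$e_i=\frac1{\bar m}\int_{\Gamma_i}u^{p-1}Q,\qquad z_i=\max_{\overline{\Gamma_i}}|z|.$$

**Claim.** *There is $\eta\in(0,1)$ such that $z_i\le Ce_i^\eta+o(1)$.*

On $\Gamma_i$ we have $\mathcal A\,u^{p-1}\asymp\bar m\,r_i^{p-N}$. By (1.5) and (3.2),
$$r_i^{p-N}\int_{\Gamma_i}S^{p-2}|X-Y|^2\le Ce_i,\qquad r_i^{p-N}\int_{\Gamma_i}S^p\le C,\qquad e_i\le C.$$
Hölder's inequality then gives, for some $\eta>0$,
$$r_i^{p-N}\int_{\Gamma_i}|\nabla z|^p+r_i^{p-1-N}\int_{\Gamma_i}S^{p-2}|X-Y|\le Ce_i^\eta.$$
Let $\bar z$ be the mean of $z$ over $\Gamma_i$. Poincaré's inequality and the Hölder estimate in (3.2) give $|z-\bar z|\le Ce_i^\eta$ on $\Gamma_i$, after decreasing $\eta$. Next,
$$\mathbf A(\nabla u)-e^{(p-1)\bar z}\mathbf A(\nabla v)=u^{p-1}(\mathbf A(X)-\mathbf A(Y))+\big(e^{(p-1)z}-e^{(p-1)\bar z}\big)\mathbf A(\nabla v).$$
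We take the flux of both sides, average over $r\in(r_{i+1},r_i)$, and divide by $\bar m$. By (1.5) and (3.3), this gives
$$\big|1+o(1)-e^{(p-1)\bar z}\big|\le Ce_i^\eta.$$
The claim follows.

Now apply Lemma 4.1 with $f_1(t)=t$ and $f_2(t)=(e^{(p-1)t}-1)/(p-1)$. The resulting field satisfies
$$\operatorname{div}J=u^{p-1}Q+z\,b\,h(u),\qquad|J|\le C|z|\big(|\mathbf A(\nabla u)|+|\mathbf A(\nabla v)|\big).$$
By (3.3), each interval $(r_{i+1},r_i)$ contains a radius at which $|\mathcal F[J]|\le C\bar mz_i$. The integral of $b\,h(u)$ over all the annuli under consideration is $o(1)\bar m$. So (1.6) gives
$$\sum_{i'<i<i''}e_i\le C(z_{i'}+z_{i''})+o(1)\qquad\text{whenever }j-k\le i'<i''\le j+k.\tag{4.11}$$

We first take $i'=j-k$ and $i''=j+k$. The sum is then bounded by $C$, so there are indices $i'<j<i''$ with $e_{i'},e_{i''}\le C/k$. We use (4.11) again with these indices. Together with the claim, this gives $e_j\le Ck^{-\eta}+o(1)$, and then $z_j\le Ck^{-\eta^2}+o(1)$.

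Since $k$ is arbitrary, $z_j\to0$. As $\mu(|x|)\sim\mu(r_j)$ on $\Gamma_j$, the proposition follows. ∎

### 4.3. The critical case

**Proof of Theorem 1.2(c).**

**Step 1.** *We have $m(r/2)\sim m(r)$.*

Put $W(r)=\kappa(r)g(\mu(r)\Phi(r))$. By (3.2), (3.5), (3.6) and the regular variation of $g$,
$$0\le\ln\frac{m(r/2)}{m(r)}\le CW(r).$$
The indices of $\kappa$, $\Phi$ and $g$ are $p+\sigma-\vartheta$, $-\beta$ and $q-p+1$. The equality $q=q_*$ means that $p+\sigma-\vartheta=\beta(q-p+1)$. Hence, for each fixed $k>1$,
$$\kappa(s)g(\mu(r)\Phi(s))\sim W(r)\quad\text{as }r\to0,\text{ uniformly for }r/k\le s\le r.$$
By (3.7) and the regular variation of $g$, we have $\Psi(r,\mu(r))\le C$. Thus $\limsup_{r\to0}W(r)\le C/\ln k$ for every $k$, and so $W(r)\to0$.

**Step 2.** *We have $\mu\sim\Lambda_*$.*

By Step 1 and Proposition 4.3, $u(x)\sim\mu(|x|)G(x)$. Let $0<\varepsilon<\min\{1,q-p+1\}$. For small $r$ and $x\in B_r^*$, Potter's bounds give
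$$(1-\varepsilon)\Big(\frac{\mu(r)}{\mu(|x|)}\Big)^{q+\varepsilon}\le\frac{h(\mu(r)G(x))}{h(u(x))}\le(1+\varepsilon)\Big(\frac{\mu(r)}{\mu(|x|)}\Big)^{q-\varepsilon}.$$
For any $a>p-1$, (1.6) and $\lambda(u)=\infty$ imply
$$\int_{B_r}\Big(\frac{\mu(r)}{\mu(|x|)}\Big)^ab\,h(u)\,dx=\int_{m(r)}^\infty\Big(\frac{m(r)}t\Big)^{\frac a{p-1}}dt=\frac{p-1}{a-p+1}\,m(r).$$
Letting $r\to0$ and then $\varepsilon\to0$, we obtain
$$\int_{B_r}b\,G^{p-1}g(\mu(r)G)\,dx\to\frac{p-1}{q-p+1}.$$
By (1.12), the same integral with $\Lambda_*(r)$ in place of $\mu(r)$ equals this limit. By (A₂), multiplying the argument of $g$ by a fixed $k>1$ multiplies either integral by at least some $1+c_k>1$, for all small $r$. Hence $\mu(r)/\Lambda_*(r)\to1$. ∎

## 5. Basic tools

We use two classical results. Let $\mathbf a(x,\xi)$ be a Carathéodory function with $\mathbf a\cdot\xi\ge K^{-1}|\xi|^p$ and $|\mathbf a|\le K|\xi|^{p-1}$. Let $w\ge0$ be a continuous $W^{1,p}$ function on $B_{2s}(y)$. The constants below depend only on $N$, $p$ and $K$.

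**(R1)** If $\operatorname{div}\mathbf a(x,\nabla w)\ge0$, then $\sup_{B_s(y)}w\le Cs^{-N}\int_{B_{2s}(y)}w$. See [9, Chapter 7].

**(R2)** If $|\operatorname{div}\mathbf a(x,\nabla w)|\le Ks^{-p}(w+k)^{p-1}$ with $k\ge0$, then
$$\sup_{B_s(y)}w\le C\Big(\inf_{B_s(y)}w+k\Big),$$
and $|w(x)-w(x')|\le C\,(w(y)+k)\,(|x-x'|/s)^\alpha$ in $B_{s/2}(y)$. See [18, 21].

For bounded solutions with a bounded right-hand side and Lipschitz data on a smooth boundary, uniform Hölder estimates hold up to the boundary [14, Chapter 4].

On a ball or annulus where $|x|$ is comparable to $r$, we apply these results to $\mathbf a(x,\xi)=\mathbf A(x,u(x),\xi)/\mathcal A(r)$. For functions of the form $\text{const}-u$, we use $-\mathbf a(x,-\xi)$.

**Lemma 5.1 (A priori estimate).** *Every solution of (1.1) satisfies (3.1).*

*Proof.* Let $r=|x|\le1/2$. Since $\kappa\le L$, we may assume that $u(x)\ge1$.

**Claim.** *There is a constant $C_3$ with the following property. Suppose that $u(y)\ge t>0$, that $\rho^p=C_3r^p/(\kappa(r)g(t))$, and that $\overline{B_\rho(y)}\subset B_{r/2}(x)$. Then $\max_{\overline{B_\rho(y)}}u\ge2t$.*

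Let $0<t'<t$ and put
$$w=(u-t')_+,\qquad M(s)=\max_{\overline{B_s(y)}}w,\qquad D=r^{-p}\kappa(r)h(t').$$
We test (1.1) with $w\psi^p$, where $\psi$ is a standard cut-off function for $B_{s/2}(y)\subset B_s(y)$. For $s\le\rho$, this gives
$$D\int_{B_{s/2}(y)}w\le Cs^{-p}\int_{B_s(y)}w^p.$$
Since $w$ is a subsolution, (R1) yields
$$M(s/4)\le R(s)M(s),\qquad\text{where }R(s):=\frac{C\,M(s)^{p-1}}{Ds^p}.$$
Consequently $R(s/4)\le4^pR(s)^p$. If $R(\rho)\le4^{-p/(p-1)}$, induction shows that $R(4^{-i}\rho)\le4^{-p/(p-1)}$ for all $i$. Then $M(4^{-i}\rho)\to0$, which contradicts $w(y)>0$.

Thus $M(\rho)^{p-1}\ge cD\rho^p$. Letting $t'\to t$, we get $(\max u-t)^{p-1}\ge c\,C_3t^{p-1}$. This proves the claim with $C_3=1/c$.

Now let $\rho_i$ be the radius corresponding to $t=2^iu(x)$. By (1.8),
$$\sum_{i\ge0}\rho_i\le Cr\,\big(\kappa(r)g(u(x))\big)^{-1/p}.$$
If this sum were less than $r/4$, the claim would produce points $y_i\in B_{r/4}(x)$ with $u(y_i)\ge2^iu(x)$ for all $i$. That is impossible, because $u$ is continuous in $B^*$. Hence (3.1) holds. ∎

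**Lemma 5.2 (Harnack inequality and regularity).** *Every positive solution satisfies (3.2).*

*Proof.* By (3.1), $0\le H\le C|x|^{-p}\mathcal A(|x|)u^{p-1}$ in $B^*_{1/2}$. The first estimate follows from (R2) with $k=0$, since any two points of $\overline{\Gamma_j^*}$ are joined by a chain of boundedly many balls of radius comparable to $r_j$. For the second, test (1.1) with $\psi^pu^{1-p}$ and use Young's inequality. Here $\psi$ equals $1$ on $\Gamma_j^*$, is supported in $\{r_{j+3}<|x|<r_{j-2}\}$, and satisfies $|\nabla\psi|\le C/r_j$. ∎

**Lemma 5.3 (Flux estimates).** *Every positive solution satisfies (3.3) and (3.4).*

*Proof.* By (3.1) and (3.2), both $r_j^{-1}\int_{\Gamma_j}|\mathbf A|$ and $\int_{\Gamma_j}H$ are at most
$$C\mathcal A(r)\,r^{N-p}\,\underline u(r)^{p-1}=C\big(\underline u(r)/\Phi(r)\big)^{p-1}.$$
The first quantity controls the mean of $|m|$ over $[r_{j+1},r_j]$, and the second is the oscillation of $m$ there. This proves (3.3).

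For (3.4), suppose that $\psi$ is a $W^{1,p}$ function on $\{r<|x|<s\}$ equal to $k\ge0$ on $|x|=r$ and to $0$ on $|x|=s$. Hölder's inequality along rays and (A₁) give
$$k^p\le C\Big(\int_r^s\Phi(t)\frac{dt}t\Big)^{p-1}\int\mathcal A|\nabla\psi|^p\le C\,\Phi(r)^{p-1}\int\mathcal A|\nabla\psi|^p.\tag{5.1}$$
We may assume that $k:=\underline u(r)-\overline u(s)>0$. Take $\psi=\min\{(u-\overline u(s))_+,k\}$ on the annulus, extended by $k$ inside and by $0$ outside. We test (1.1) with $\psi$ times a radial cut-off function that vanishes near $0$ and equals $1$ for $|x|\ge r$. By (1.6),
$$\int_{r<|x|<s}(\mathbf A\cdot\nabla\psi+H\psi)=k\,m(r).$$
Hence $\int\mathcal A|\nabla\psi|^p\le Lk\,m(r)$, and (5.1) gives (3.4). ∎

**Remark 5.1.** These proofs are local. If $u$ solves (1.1) only in $\{\varrho<|x|<1\}$, then (3.4) holds for $r>\varrho$. Moreover, $\overline u(r)\le C\underline u(r)$ for $16\varrho\le r\le1/8$.

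## 6. Proof of Theorem 1.3: Existence and uniqueness

If $\lambda>0$, the necessity of (1.7) is Theorem 1.1(b). We now construct the solutions and compare them. Steps 1 and 2 do not use Section 4.

**Step 1.** *Approximate problems.*

Let $0\le\lambda<\infty$ and $t_0=\max\varphi$. We extend $\varphi$ to a Lipschitz function that vanishes in $B_{1/2}$. For small $\varrho$, let $D_\varrho=\{\varrho<|x|<1\}$. Let $\mathcal X$ be the space of functions in $W^{1,p}(D_\varrho)$ that vanish on $\partial B_1$ and are constant on $\partial B_\varrho$.

Put $h_T(t)=h(\min\{t_+,T\})$. By the surjectivity theorem for continuous, bounded, monotone and coercive operators [15, Chapter 2], there is $u_\varrho\in\varphi+\mathcal X$ such that
$$\int_{D_\varrho}\big(\mathbf A(x,\nabla u_\varrho)\cdot\nabla\psi+b\,h_T(u_\varrho)\psi\big)=\lambda\,\psi|_{\partial B_\varrho}\quad\text{for all }\psi\in\mathcal X.$$
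Let $k$ be the value of $u_\varrho$ on $\partial B_\varrho$. We use three test functions.

- The function $\min\{u_\varrho,0\}$ shows that $u_\varrho\ge0$.
- The function $(u_\varrho-\max\{k,t_0\})_+$ shows that $u_\varrho\le\max\{k,t_0\}$.
- The function $(u_\varrho-t_0)_+$, together with (5.1), shows that $k\le t_0+C\lambda^{1/(p-1)}\Phi(\varrho)$.

So for large $T$ the truncation plays no role. Then $u_\varrho\in C(\overline{D_\varrho})$ solves (1.1) in $D_\varrho$. Radial test functions show that its flux function is
$$m_\varrho(r)=\lambda-\int_{\varrho<|x|<r}b\,h(u_\varrho)\le\lambda.\tag{6.1}$$

We have
$$u_\varrho(x)\le C\big(t_0+\lambda^{1/(p-1)}\Phi(|x|)\big)\quad\text{in }D_\varrho.\tag{6.2}$$
For $|x|\le16\varrho$, this follows from the bound on $k$. For $16\varrho\le|x|\le1/8$, it follows from Remark 5.1 and (3.4) with $s\to1$. For $|x|\ge1/8$, it then follows from the maximum principle.

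**Step 2.** *Solutions with finite flux.*

By (6.2) and the Hölder estimates, a sequence $u_\varrho$ with $\varrho\to0$ converges locally uniformly in $\overline{B_1}\setminus\{0\}$ to a function $u$. The gradients are locally bounded in $L^p$. We test the difference of two equations with $(u_\varrho-u_{\varrho'})\psi$, where $\psi$ is a non-negative cut-off function. By (1.5), the sequence converges in $W^{1,p}_{\rm loc}(B^*)$. Thus $u$ solves (1.1) and equals $\varphi$ on $\partial B_1$.

Suppose that $\lambda=0$ or that (1.7) holds. By (6.2), (A₁) and Remark 1.1, the functions $b\,h(u_\varrho)$ have a common integrable majorant. Passing to the limit in (6.1) gives $m(r)=\lambda-\int_{B_r}b\,h(u)$. Hence $\lambda(u)=\lambda$.

The same construction with $b=0$, $\varphi=0$ and $\lambda=1$ produces $G$.

**Step 3.** *Proof of (ii).*

Suppose first that $\lambda(v)>0$. Theorems 1.1 and 1.2 give $\limsup_{x\to0}u/v\le1$. So, for $\varepsilon>0$, the function
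$$w=\big(u-(1+\varepsilon)v-\varepsilon\big)_+$$
has compact support in $B^*$. Where $w>0$, we have $h(u)\ge(1+\varepsilon)^{p-1}h(v)$ by (A₂). We test with $w$ the equation for $u$ minus $(1+\varepsilon)^{p-1}$ times the equation for $v$. Homogeneity and (1.5) give $\nabla w=0$, so $w=0$. Letting $\varepsilon\to0$ proves that $u\le v$.

If $\lambda(v)=0$, both solutions are bounded. We test the difference of the equations with $\chi_j(u-v-\varepsilon)_+$. By (3.3), the term containing $\nabla\chi_j$ is $O(\Phi(r_j)^{1-p})$, which tends to zero. Hence $(u-v-\varepsilon)_+$ is constant in $B^*$. It vanishes near $\partial B_1$, so again $u\le v$.

**Step 4.** *The solution with infinite flux.*

Assume (1.7), and let $u_k$ be the solution with flux $k\in\mathbb N$ and boundary values $\varphi$. By Step 3, the sequence $(u_k)$ is non-decreasing. By (3.1) and the maximum principle, it is locally bounded in $\overline{B_1}\setminus\{0\}$. As in Step 2, it converges to a solution $u$ with $u=\varphi$ on $\partial B_1$.

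Since $u\ge u_k$ for every $k$, Theorem 1.1(a)(ii) gives $u/\Phi\to\infty$ at $0$. By Theorem 1.1, $\lambda(u)=\infty$. ∎

## Appendix A. Regular variation

A positive measurable function $f$ *varies regularly at $\infty$ with index $a$* if $f(kt)/f(t)\to k^a$ as $t\to\infty$, for each $k>0$. Regular variation at $0$ is defined in the same way, with $t\to0^+$. We use two results from [1, §1.5].

*Uniform convergence.* The limit above is uniform for $k$ in compact subsets of $(0,\infty)$.

*Potter's bounds.* For each $\varepsilon\in(0,1)$, whenever $t$ and $kt$ are both sufficiently large (respectively, small),
$$(1-\varepsilon)\min\{k^{a-\varepsilon},k^{a+\varepsilon}\}\le\frac{f(kt)}{f(t)}\le(1+\varepsilon)\max\{k^{a-\varepsilon},k^{a+\varepsilon}\}.$$

In particular, (A₁) holds if $\mathcal A$ and $\mathcal B$ are positive, continuous and regularly varying at $0$, with indices satisfying $\vartheta-\sigma<p<N+\vartheta$. The limit condition in (A₂) holds if $h$ varies regularly at $\infty$ with index $q>p-1$.
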